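\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{microtype}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Unramified extensions of quadratic fields and free profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

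\begin{abstract}
For every finite group $G$ and every large $d$, we realize the commutator subgroup of $G\wr S_d$ by everywhere unramified extensions of infinitely many real and imaginary quadratic fields. We also prove that, over the compositum of all number fields of squarefree discriminant, the Galois group of the maximal unramified extension is a free profinite group.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a finite group. A folklore conjecture predicts that $G$ is the Galois group of an unramified extension of some quadratic field. One approach is to find an \'etale $G$-cover of a hyperelliptic curve $C$ and to specialize it at quadratic points. The Chevalley--Weil theorem confines the ramification to a finite set of primes, and local conditions on the point remove it there. Bilu and Gillibert \cite{BG} used this method for certain abelian groups. Bleher, Chinburg and Gillibert \cite{BCG} used it to realize the Heisenberg group of order $n^3$, for odd $n$, over quadratic extensions of $\Q(\zeta_n)$. The method is limited by the supply of covers: for most $G$, no suitable hyperelliptic curve over $\Q$ is known.

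In this paper we allow $C$ to be any curve over $\Q$, so that covers exist for every $G$. We specialize at points of large degree $d$, and we arrange that the residue field $F$ has squarefree discriminant $\Delta$. The quadratic field then appears as $\Q(\sqrt{\Delta})$, over which the Galois closure of any unramified extension of $F$ is unramified. This does not prove the folklore conjecture. It does solve the unramified Inverse Galois problem for all finite groups, together with the associated embedding problems, up to a layer of alternating groups.

Throughout, \emph{unramified} refers to the finite places, and \emph{everywhere unramified} includes the infinite ones. Let
$$
W_d(G)=\{(g_1,\dots,g_d)\in G^d : g_1\cdots g_d\in [G,G]\}\rtimes A_d
$$
be the commutator subgroup of the wreath product $G\wr S_d$. When $G$ is perfect, $W_d(G)=G\wr A_d$.

\begin{theorem}
\label{thm:groups}
Let $G$ be a finite group and let $S_0$ be a finite set of primes. There is an integer $d_0$ such that the following statements hold for every $d\geq d_0$.
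\begin{enumerate}
\item Let $r_1+2r_2=d$. There are infinitely many number fields $F$ of signature $(r_1,r_2)$, with pairwise coprime squarefree discriminants, which have an everywhere unramified Galois extension $M$ with group $G$. One can require the primes in $S_0$ to split completely in $M$.
\item Infinitely many real quadratic fields, and infinitely many imaginary quadratic fields, have an everywhere unramified Galois extension with group $W_d(G)$.
\end{enumerate}
\end{theorem}

In particular, every finite simple group is a composition factor of the Galois group of an everywhere unramified extension of a quadratic field. No realization of $G$ over $\Q$ is assumed.

Our main result describes how these extensions fit together. Let $\cK$ be the compositum of the quadratic fields of odd discriminant. Let $\Omega\subset\Qbar$ be the union of the maximal unramified extensions of the imaginary quadratic fields of odd discriminant. This union is a field containing $\cK$. For $j\geq 3$, let $\Sigma_j$ be the compositum of all number fields of squarefree discriminant whose degree is $2$ or at least $j$. Thus $\Sigma_3$ is the compositum of all number fields of squarefree discriminant.

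\begin{theorem}
\label{thm:free}
For every $j\geq 3$, the maximal unramified extension of $\Sigma_j$ is $\Omega$, and $\Gal(\Omega/\Sigma_j)$ is the free profinite group $\widehat{F}_\omega$ of countably infinite rank. Taking $j=5$ gives an exact sequence
\begin{equation}
\label{eq:sequence}
1\longrightarrow \widehat{F}_\omega\longrightarrow \Gal(\Omega/\cK)\longrightarrow \prod_{d\geq 5}A_d^{\,\mathbb{N}}\longrightarrow 1.
\end{equation}
\end{theorem}

This is an unramified analogue of the theorem of Fried and V\"olklein \cite{FV} that $\Gal(\Qbar/\Q)$ is an extension of $\prod_{d\geq2}S_d$ by $\widehat{F}_\omega$. It should also be compared with the theorem of Uchida \cite{Uc82} that the maximal unramified \emph{solvable} extension of $\Q^{\mathrm{ab}}$ has free prosolvable Galois group. Some enlargement of $\cK$ is necessary in Theorem~\ref{thm:free}, since $\Gal(\Omega/\cK)$ is not even projective (Remark~\ref{rem:notfree}).

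Section~\ref{s:wreath} contains the group theory. In Section~\ref{s:geometric} we solve an arbitrary unramified embedding problem over a curve, and in Section~\ref{s:arithmetic} we specialize the solution. Further earlier work is discussed in Remarks~\ref{rem:GS} and~\ref{rem:MB} and in Section~\ref{s:remarks}.

\section{Wreath products}
\label{s:wreath}

Fix a finite group $G$ and an integer $d\geq 3$. We view $G\wr S_d=G^d\rtimes S_d$ as the automorphism group of a free right $G$-set $\cX$ with $d$ orbits, which we call \emph{blocks}. If $x,y\in\cX$ lie in different blocks, let $t(x,y)$ be the automorphism which exchanges $xg$ and $yg$ for all $g\in G$ and fixes the other blocks pointwise. We call these elements \emph{transpositions}. Since $\gamma\, t(x,y)\gamma^{-1}=t(\gamma x,\gamma y)$, they form one conjugacy class, which contains the transpositions of $S_d$.

Let $R_d(G)$ be the normal subgroup generated by the transpositions. In the quotient by $R_d(G)$, the group $S_d$ becomes trivial, so the $d$ commuting copies of $G$ are identified with each other. It follows that $R_d(G)$ is the kernel of the homomorphism
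$$
G\wr S_d\longrightarrow G^{\mathrm{ab}},\qquad (g_1,\dots,g_d;\sigma)\longmapsto g_1\cdots g_d .
$$
Hence $W_d(G)$ is the inverse image of $A_d$ in $R_d(G)$.

\begin{lemma}
\label{lem:transitive}
A subgroup $\Gamma$ of $G\wr S_d$ which is generated by transpositions and is transitive on $\cX$ equals $R_d(G)$.
\end{lemma}

\begin{proof}
Write $x\sim y$ if $x,y$ lie in different blocks and $t(x,y)\in\Gamma$. This defines a $G$-invariant graph on $\cX$, which is connected by the hypotheses. Conjugating $t(x,y)$ by $t(y,z)$ shows that
\begin{equation}
\label{eq:triangle}
x\sim y\sim z \ \text{ implies }\ x\sim z,\quad\text{provided $x$ and $z$ lie in different blocks.}
\end{equation}
Let $x_0,\dots,x_m$ be a shortest path between two points in different blocks. We must show that $x_0\sim x_m$. By \eqref{eq:triangle} and minimality, the path stays in the blocks of $x_0$ and $x_1$. As $d\geq3$, some point $w$ of a third block is adjacent to a point of one of these two blocks. Translating by $G$, we may assume that $w\sim x_0$ or $w\sim x_1$. Repeated use of \eqref{eq:triangle} gives $w\sim x_i$ for all $i$. Thus $x_0\sim w\sim x_m$, and so $x_0\sim x_m$.
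\end{proof}

The case $G=1$ of the next lemma is classical; see \cite{Kondo}.

\begin{lemma}
\label{lem:closure}
Let $F$ be a number field of degree $d\geq 3$ with squarefree discriminant $\Delta$. Let $M/F$ be an unramified Galois extension with group $G$, and let $\widetilde M$ be the Galois closure of $M$ over $\Q$. Then $\widetilde M/\Q$ has group $R_d(G)$, is unramified outside the odd integer $\Delta$, and has all ramification indices at most $2$. The extension $\widetilde M/\Q(\sqrt\Delta)$ is unramified, with group $W_d(G)$.
\end{lemma}

\begin{proof}
Stickelberger's congruence gives $\Delta\equiv1\pmod 4$. The group $\Gamma=\Gal(\widetilde M/\Q)$ acts faithfully and transitively on the free right $G$-set $\cX=\Hom(M,\Qbar)$, whose set of blocks is $\Hom(F,\Qbar)$. Let $I\subset\Gamma$ be an inertia group at a prime $\ell$. With the usual notation for residue degrees and ramification indices, we have
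$$
1\geq v_\ell(\Delta)\geq\sum_{\mathfrak l\mid\ell}f_{\mathfrak l}(e_{\mathfrak l}-1).
$$
Hence $I$ moves at most two blocks, and it moves none if $\ell\nmid\Delta$. Since $M/F$ is unramified, an element of $I$ which stabilizes a block fixes it pointwise. Therefore $I$ is trivial or generated by a transposition, and it is trivial if $\ell\nmid\Delta$.

By Minkowski's theorem the inertia groups generate $\Gamma$, so $\Gamma=R_d(G)$ by Lemma~\ref{lem:transitive}. The subgroup fixing $\sqrt\Delta$ is $W_d(G)$, which contains no transposition.
\end{proof}

\section{Geometric solutions of embedding problems}
\label{s:geometric}

By a \emph{curve} over a field we mean a smooth projective geometrically connected one. In this section we fix an exact sequence of finite groups
$$
1\longrightarrow N\longrightarrow G\longrightarrow H\longrightarrow 1
$$
and an unramified Galois extension $E/L$ of number fields with group $H$. A $G$-torsor over an $L$-scheme is said to \emph{lift $E$} if its quotient by $N$ is isomorphic to the pullback of the $H$-torsor $\Spec E$.

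Let $X$ be a variety over $\Q$ and let $\xi$ be a $G$-torsor over $X_L$. A point $x\in X(k)$ with values in a field $k$ gives a $G$-torsor $\xi_x$ over $L\otimes_\Q k$. If $k$ is a local field, the isomorphism class of $\xi_x$ is a locally constant function of $x$, by Krasner's lemma. When $k$ is finite over $\Q_\ell$, we call $x$ \emph{good} if $k/\Q_\ell$ is unramified and $\xi_x$ is unramified over each factor of $L\otimes k$. The good points form an open subset of $X(k)$.

\begin{theorem}
\label{thm:curve}
Let $p$ be a prime which splits completely in $E$. There exist a curve $C$ over $\Q$ and a $G$-torsor $\xi\colon C'\to C_L$ lifting $E$ with the following properties.
\begin{enumerate}
\item For every prime $\ell$, the curve $C$ has a good point over some finite extension of $\Q_\ell$.
\item For every $n\in N$ there is a good point $x_n\in C(\Q_p)$ such that, over each factor of $L\otimes\Q_p$, the Frobenius class of $\xi_{x_n}$ is the conjugacy class of $n$ in $G$.
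\item If $E=L=\Q$, then $\xi$ is trivial over some point $P_0\in C(\Q)$, and $C'$ is geometrically connected.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:GS}
The construction is a twisted form of the one of Godeaux and Serre \cite{Se58}. It matters that (1) holds for \emph{all} $\ell$, because the primes of bad reduction are known only after $C$ has been chosen.
\end{remark}

The proof rests on two lemmas.

\begin{lemma}
\label{lem:versal}
There exist a geometrically integral projective variety $\overline X$ over $\Q$ of positive dimension, a smooth open subset $X$ whose complement has codimension at least $2$, and a $G$-torsor $\xi$ over $X_L$ lifting $E$, with the following property. For every field $k\supset\Q$, each $G$-torsor over $L\otimes k$ which lifts $E$ is isomorphic to $\xi_x$ for some $x\in X(k)$.
\end{lemma}

\begin{proof}
Let $V=\Q[G]^2$. The eigenspaces in $V\otimes\Qbar$ of a nontrivial element of $G$ have codimension at least $|G|\geq2$. So the open subset $U\subset\PP(V)$ on which $G$ acts freely has complement of codimension at least $2$. Let $G$ act diagonally on $\PP(V)_E=\PP(V)\times\Spec E$, through $H$ on the second factor, and put
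$$
\overline Y=\PP(V)_E/G,\qquad Y=U_E/G.
$$
These are varieties over $L$, which become $\PP(V)/N$ and $U/N$ over $\Qbar$. Thus $\overline Y$ is projective and geometrically integral, and $Y$ is smooth with complement of codimension at least $2$. The map $U_E\to Y$ is a $G$-torsor, and the equivariant projection $U_E\to\Spec E$ shows that it lifts $E$.

Let $\tau$ be a $G$-torsor lifting $E$ over a field $k'\supset L$. It has an equivariant $L$-morphism to $\Spec E$. The equivariant morphisms $\tau\to U$ are the $k'$-points of the twist of $U$ by $\tau$. By Hilbert's Theorem 90 this twist is a nonempty open subset of a projective space, so it has a $k'$-point. We obtain an equivariant $L$-morphism $\tau\to U_E$, that is, a point of $Y(k')$ with fiber $\tau$.

Now let $\overline X$ and $X$ be the Weil restrictions of $\overline Y$ and $Y$ from $L$ to $\Q$. Over $\Qbar$ they are the products of the conjugates of $\overline Y$ and of $Y$, so they have the required geometric properties. Let $\xi$ be the pullback of $U_E\to Y$ under the canonical map $X_L\to Y$. Since $X(k)=Y(L\otimes k)$, the last assertion follows by applying the previous paragraph to each factor of $L\otimes k$.
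\end{proof}

\begin{lemma}
\label{lem:Bertini}
Let $\overline X$ be a geometrically integral projective variety over $\Q$ of dimension $m\geq1$, and let $X$ be a smooth open subset whose complement has codimension at least $2$. Every finite set $Z$ of closed points of $X$ lies on a curve contained in $X$.
\end{lemma}

\begin{proof}
If $m=1$, then $X=\overline X$ is a curve. Suppose $m\geq2$, and fix a projective embedding of $\overline X$. For large $e$, the forms of degree $e$ vanishing on $Z$ generate the twisted ideal sheaf $\mathcal I_Z(e)$ and embed the blow-up of $\overline X$ along $Z$. Let $f$ be a general such form with rational coefficients. By Bertini's theorems, its zero scheme on $X\setminus Z$ is smooth and geometrically irreducible. Moreover $f$ has nonzero differential at each point of $Z$, and it does not vanish identically on any component of $\overline X\setminus X$.

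Thus $X_1=X\cap\{f=0\}$ is smooth and geometrically integral of dimension $m-1$, and it contains $Z$. Its complement in its closure has codimension at least $2$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $X$ and $\xi$ be as in Lemma~\ref{lem:versal}. Choose a closed point $P_0$ of $X$. If $E=L=\Q$, choose a rational point with trivial fiber. The residue field of $P_0$ and the torsor $\xi_{P_0}$ are ramified at only finitely many primes. So $P_0$ supplies good points for all $\ell$ outside a finite set $T$.

Let $\ell\in T$. Since $E/L$ is unramified, the torsor $\Spec E$ becomes trivial over $L\otimes k$ for some finite unramified extension $k$ of $\Q_\ell$. The trivial $G$-torsor over $L\otimes k$ then lifts $E$, and Lemma~\ref{lem:versal} gives a good point in $X(k)$. Next let $n\in N$. Since $p$ splits completely in $E$, the unramified $G$-torsor over $L\otimes\Q_p$ with Frobenius $n$ on each factor lifts $E$. It is therefore the fiber at a point $x_n\in X(\Q_p)$.

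We have now chosen finitely many local points. Each may be moved slightly, without changing its fiber, so that its image in $X$ is a closed point. To see this, take \'etale coordinates on $X$ defined over $\Q$, replace their values by nearby algebraic numbers in the same local field, and apply the inverse function theorem. By Lemma~\ref{lem:Bertini}, there is a curve $C\subset X$ through these closed points and $P_0$. The restriction of $\xi$ to $C_L$ satisfies (1) and (2).

If $E=L=\Q$, then $N=G$, and by (2) the image of $\pi_1(C)\to G$ meets every conjugacy class. A finite group is not the union of the conjugates of a proper subgroup, so $C'$ is connected. As it has a rational point above $P_0$, it is geometrically connected.
\end{proof}

\section{Arithmetic specialization}
\label{s:arithmetic}

Let $C$ be a curve of genus $g$ over $\Q$. We call a finite set $S$ of places of $\Q$ \emph{large} if it contains $\infty$ and all primes $\ell\leq(2g+3)^2$, and if $C$ has a smooth projective model $\cC$ over the ring $\Z_S$ of $S$-integers.

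For a line bundle $\cL$ on $C$, let $|\cL|$ be the projective space of its effective divisors. The universal divisor is finite \'etale over the open set of reduced divisors. Consequently, if $D_v\in|\cL|(\Q_v)$ is reduced, then every sufficiently close divisor is isomorphic to $D_v$ as a $\Q_v$-scheme, and its points are close to the corresponding points of $D_v$.

\begin{theorem}
\label{thm:specialization}
Let $S$ be large, let $\cL$ be a line bundle on $C$ of degree $d\geq 8g+3$, let $C'\to C$ be a finite morphism of curves over $\Q$, and let $c\geq1$ be an integer. For each $v\in S$ let $D_v\in|\cL|(\Q_v)$ be a reduced divisor. When $v$ is finite, assume that the residue fields of $D_v$ are unramified over $\Q_v$. Then there is $D\in|\cL|(\Q)$, as close as we wish to each $D_v$, such that:
\begin{enumerate}
\item $D=\Spec F$ for a number field $F$ of degree $d$, and the inverse image of $D$ in $C'$ is irreducible;
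\item the discriminant of $F$ is squarefree and prime to $c$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:MB}
Moret-Bailly \cite{MB89} constructed algebraic points with prescribed behavior at finitely many places, and applied them to Galois groups in \cite{MB90}. The compactness argument in Lemma~\ref{lem:local} below is taken from \cite{MB89}. What Theorem~\ref{thm:specialization} adds is control of the ramification of $F/\Q$ at all the remaining primes. This needs no result on squarefree values of polynomials, because only the discriminant of the field matters, and not that of an order. It is enough to avoid a locus of codimension two, which we do by the familiar device of restricting to a line.
\end{remark}

We first check that there is no obstruction at a prime outside $S$.

\begin{lemma}
\label{lem:finitefield}
On a curve of genus $g$ over $\mathbb F_\ell$, with $\ell>(2g+3)^2$, every line bundle of degree $d\geq 8g+3$ has a nonzero section with reduced divisor.
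\end{lemma}

\begin{proof}
Let $P$ be a closed point of degree $e\leq d/2$. By Riemann--Roch, an effective divisor over $\overline{\mathbb F}_\ell$ of degree at most $d-2g+1$ imposes independent conditions on sections. So the sections vanishing on $2P$ form a subspace of codimension at least $\min(2e,d-2g+1)\geq 3e/2$. By the Weil bounds there are at most $(2g+2)\ell^e$ closed points of degree $e$. The proportion of sections which lie in one of these subspaces is therefore at most
$$
\sum_{e\geq1}(2g+2)\,\ell^{-e/2}=\frac{2g+2}{\sqrt\ell-1}<1.
$$
The Weil bounds also give a point of degree $1$, so the zero section has been counted. Any section outside these subspaces has reduced divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specialization}]
Extend $\cL$ to the regular scheme $\cC$. Since $d>2g-2$, the $\Z_S$-module $\Lambda=H^0(\cC,\cL)$ is free and its formation commutes with base change. Let $\mathbb A$ be the associated affine space over $\Z_S$. Let $Z\subset\mathbb A$ be the locus of sections which vanish on a divisor of the form $3P$ or $2P+2Q$ in a geometric fiber of $\cC$. It is stable under scalars and contains the zero section, and it is closed because $\cC$ is proper. As $d\geq2g+3$, the divisors $3P$ and $2P+2Q$ impose $3$ and $4$ conditions, and they move in families of dimension $1$ and $2$. Hence $Z_\Q$ has codimension at least $2$ in $\mathbb A_\Q$.

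By weak approximation, choose $s_0\in\Lambda$ whose divisor is close to each $D_v$. This divisor is reduced, so $s_0\notin Z(\Q)$. Let $T$ be the finite set of primes $\ell\notin S$ such that $\ell\mid c$ or the reduction of $s_0$ modulo $\ell$ lies in $Z$. Choose $s_1\in\Lambda$ such that:
\begin{itemize}
\item for each $\ell\in T$, the reduction of $s_1$ modulo $\ell$ is nonzero and has reduced divisor;
\item $s_1\notin Z(\Qbar)+\Qbar s_0$, and $s_0,s_1$ have no common zero on $C$.
\end{itemize}
This is possible. By Lemma~\ref{lem:finitefield}, the first condition holds on a congruence class in $\Lambda$, which is Zariski dense in $\mathbb A_\Q$. The second holds on a dense open subset.

Consider the closed set of $(a:b)\in\PP^1_{\Z_S}$ with $as_0+bs_1\in Z$. By construction it misses the generic fiber, so it lies over a finite set $T'$ of primes. Let $\varphi\colon C\to\PP^1$ be the morphism whose fiber over $(a:b)$ is the divisor of $as_0+bs_1$. Hilbert's irreducibility theorem is compatible with weak approximation \cite{Ek}: the rational points over which the composite $C'\to\PP^1$ has integral fiber are dense in any finite product of the spaces $\PP^1(\Q_v)$. Choose such a point $(a:b)$, with $a,b$ coprime integers, which is
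\begin{itemize}
\item close to $(1:0)$ at the places in $S$;
\item congruent to $(0:1)$ modulo the primes in $T$;
\item congruent to $(1:0)$ modulo the primes in $T'\setminus T$.
\end{itemize}
Put $s=as_0+bs_1$ and let $D$ be its divisor on $C$. Then $D$ is close to each $D_v$ and satisfies (1). In particular $F$ is unramified at the primes in $S$.

Let $\ell\notin S$. By our choices, the reduction of $s$ modulo $\ell$ does not lie in $Z$. So the zero scheme of $s$ on $\cC$ is finite and flat at $\ell$, and its geometric fiber there is reduced except possibly for one double point. Over the strict henselization of $\Z_\ell$, this scheme is a disjoint union of pieces of degree $1$ and at most one piece of degree $2$. Inertia at $\ell$ therefore acts on $\Hom(F,\Qbar)$ trivially or through a transposition. Since $\ell$ is odd, the ramification is tame, and $\ell$ divides the discriminant of $F$ at most once. If $\ell\mid c$, then $\ell\in T$, the fiber is reduced, and $F$ is unramified at $\ell$. This proves (2).
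\end{proof}

To apply the theorem we must produce the divisors $D_v$. Let $k$ be a completion of $\Q$. If $k'/k$ is finite and $P\in C(k')$, let $[P]$ be the sum of the images of $P$ under the $k$-embeddings $k'\to\overline k$. It is an effective divisor of degree $[k':k]$ on $C_k$. If $P_i\in C(k_i)$ and $\sum_i[P_i]$ is reduced, then this divisor is isomorphic to $\coprod_i\Spec k_i$.

\begin{lemma}
\label{lem:local}
Let $\cM$ be a line bundle of positive degree on $C$, let $k'/k$ be a finite extension, and let $U\subset C(k')$ be nonempty and open. There exist $m\geq1$ and $P_1,\dots,P_a\in U$ with the following properties.
\begin{enumerate}
\item The divisor $\sum_{i\leq a}[P_i]$ belongs to $|\cM^{\otimes m}|(k)$.
\item Let $b\geq a$, put $k_i=k'$ for $i\leq a$, and let $P_i\in C(k_i)$ for $a<i\leq b$ be any further points over finite extensions $k_i/k$. Then there are points $P_i'\in C(k_i)$, arbitrarily close to the $P_i$, such that $\sum_{i\leq b}[P'_i]$ is reduced and linearly equivalent to $\sum_{i\leq b}[P_i]$.
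\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=[k':k]$, $r=\max(g,1)$ and $\delta=\deg\cM$. Let $Q$ be the $r$-th power of the Weil restriction of $C_{k'}$ to $k$. Thus $Q(k)=C(k')^r$, and $Q$ becomes $C^{rf}$ over $\overline k$. Taking the class of the sum of the coordinates defines a morphism
$$
\nu\colon Q\longrightarrow\Pic^{rf}_{C/k}.
$$
It is surjective because $rf\geq g$, so it is smooth on a dense open subset $Q^\circ$. Since $U^r$ is Zariski dense in $Q$, the set $U^\circ=U^r\cap Q^\circ(k)$ is nonempty. Its image under $\nu$ is open.

Fix $x\in U^\circ$, and let $\mu$ be the class of $\cM$. The element $y=\delta\nu(x)-rf\mu$ lies in the compact group $\Pic^0_{C/k}(k)$, so multiples $ty$ with $t\geq3$ come arbitrarily close to $0$. Choose $t\geq 3$ and $x'\in U^\circ$ with $\nu(x')=\nu(x)-ty$. Let $P_1,\dots,P_a$ be the entries of $x'$ together with those of $t\delta-1$ copies of $x$. The class of $\sum_{i\leq a}[P_i]$ is $t\delta\nu(x)-ty=trf\mu$. As $\Pic(C_k)$ injects into $\Pic_{C/k}(k)$, this proves (1) with $m=trf$.

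For (2), let $Q'$ be the product of the Weil restrictions to $k$ of the $C_{k_i}$ with $i>a$. Let $\Phi$ be the fiber through $(P_1,\dots,P_b)$ of the sum map
$$
(Q^\circ)^{t\delta}\times Q'\longrightarrow\Pic_{C/k}.
$$
The projection from $\Phi$ which forgets one factor $Q^\circ$ is a base change of $\nu|_{Q^\circ}$, and is therefore smooth. In particular $\Phi$ is smooth. Over $\overline k$, we can regard $\Phi$ as a subscheme of a power of $C$. Since $t\delta\geq3$, any two coordinates lie outside some factor $Q^\circ$, so they define a smooth morphism $\Phi_{\overline k}\to C_{\overline k}^2$. Hence the locus where two coordinates agree has positive codimension in $\Phi$. By the implicit function theorem, the points outside this locus are dense in $\Phi(k)$.
\end{proof}

We will use the Chevalley--Weil theorem in the following form. A finite \'etale cover of $C$ extends to a finite \'etale cover of $\cC$ once $S$ is big enough. Since $\cC$ is proper, the fiber over any point of $C(F)$ is then unramified over $F$ at the primes not above $S$.

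\subsection{Unramified wreath product extensions of quadratic fields}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Apply Theorem~\ref{thm:curve} with $E=L=\Q$. We obtain a geometrically connected $G$-torsor $\xi\colon C'\to C$ which is trivial over a point $P_0\in C(\Q)$. Choose a large set $S\supset S_0$ such that $\xi$ extends to a finite \'etale cover of $\cC$. For $v\in S$, let $U_v\subset C(\Q_v)$ be the open set over which $\xi$ is trivial. It contains $P_0$.

Apply Lemma~\ref{lem:local} with $\cM=\mathcal O(P_0)$. For $k'=k=\Q_v$ and $U=U_v$, it gives a tuple of $m_v$ points. For $k=\R$, $k'=\C$ and $U=C(\C)$, it gives a tuple of $m_\C$ complex points. Let $d_0$ be the maximum of $8g+3$, $m_\infty+2m_\C$ and all the $m_v$. Suppose $d=r_1+2r_2\geq d_0$, and put $\cL=\mathcal O(dP_0)$.

For finite $v\in S$, add $d-m_v$ copies of $P_0$ to the tuple at $v$. Lemma~\ref{lem:local}(2) gives a divisor $D_v\in|\cL|(\Q_v)$ consisting of $d$ distinct points of $U_v$. At infinity we have $r_1\geq m_\infty$ or $r_2\geq m_\C$. Start with the real tuple in the first case and with the complex tuple in the second. Add copies of $P_0$, regarded as real or complex points, until there are $r_1$ real and $r_2$ complex entries. We obtain a reduced divisor $D_\infty\in|\cL|(\R)$ consisting of $r_1$ points of $U_\infty$ and $r_2$ pairs of conjugate points.

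Theorem~\ref{thm:specialization} now gives a closed point of $C$ whose residue field $F$ has signature $(r_1,r_2)$ and squarefree discriminant $\Delta$ prime to any given $c$. The fiber of $\xi$ is the spectrum of a Galois extension $M/F$ with group $G$. The primes in $S$ split completely in $M$, and the real places of $F$ split completely in $M$. At all other primes $M/F$ is unramified by the Chevalley--Weil theorem. Taking for $c$ the absolute value of the product of the discriminants already found, we obtain infinitely many $F$. This proves (1).

By Lemma~\ref{lem:closure}, $\widetilde M/\Q(\sqrt\Delta)$ is unramified with group $W_d(G)$. If $r_2=0$, then $\widetilde M$ is totally real. If $r_2=1$, then $\Delta<0$. In both cases the extension is everywhere unramified. The fields $\Q(\sqrt\Delta)$ are distinct because the $\Delta$ are pairwise coprime. This proves (2).
\end{proof}

\begin{remark}
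Fix one totally real $\widetilde M$ as above, and let $K\not\subset\widetilde M$ be a quadratic field whose discriminant is divisible by $\Delta$. By Abhyankar's lemma, $\widetilde MK/K$ is everywhere unramified. So $R_d(G)$, which is $G\wr S_d$ when $G$ is perfect, is realized in this way over a positive proportion of all quadratic fields.
\end{remark}

\subsection{Freeness of the unramified Galois group}

Fix $j\geq3$ and write $\Sigma=\Sigma_j$. Let $\cF$ be the set of Galois closures of the number fields of squarefree discriminant whose degree is $2$ or at least $j$. Then $\Sigma$ is the compositum of the members of $\cF$. Each member has a symmetric group as its Galois group, by Lemma~\ref{lem:closure} with $G=1$.

By Abhyankar's lemma, the finite Galois extensions of $\Q$ which are unramified at $2$ and have all ramification indices at most $2$ are closed under composita. Each becomes unramified over any imaginary quadratic field of odd discriminant in which its ramified primes ramify. Hence $\Omega$ is the largest Galois extension of $\Q$ which is unramified at $2$ and has inertia groups of order at most $2$. Lemma~\ref{lem:closure} gives $\cK\subset\Sigma\subset\Omega$. Every odd prime already has ramification index $2$ in $\cK$, so $\Omega$ is the maximal unramified extension of $\Sigma$.

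\begin{lemma}
\label{lem:disjoint}
Suppose $\widetilde F\in\cF$ has Galois group $S_d$ with $d\geq5$, and let $\Sigma'$ be the compositum of the other members of $\cF$. Then restriction to $\widetilde F$ identifies $\Gal(\Sigma/\Sigma')$ with $A_d$.
\end{lemma}

\begin{proof}
Proper quotients of symmetric groups are solvable, so $\widetilde F$ is contained in no other member $\widetilde F_1$ of $\cF$. The image of $\Gal(\Qbar/\widetilde F_1)$ in $S_d$ is thus a nontrivial normal subgroup, and it contains $A_d$. If two normal subgroups of $\Gal(\Qbar/\Q)$ have images containing $A_d$, then so does their intersection, because it contains their commutator and $A_d$ is perfect. Now $\widetilde F\cap\Sigma'$ lies in the compositum of finitely many of the other members, so it is fixed by $A_d$. On the other hand, the quadratic subfield of $\widetilde F$ belongs to $\cF$, and hence lies in $\Sigma'$.
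\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The profinite group $\Pi=\Gal(\Omega/\Sigma)$ has a countable basis of open sets. By Iwasawa's theorem \cite[Section 24.8]{FJ}, it is isomorphic to $\widehat F_\omega$ provided that the following holds: for every surjection $G\to H$ of finite groups, each continuous surjection $\rho\colon\Pi\to H$ lifts to a continuous surjection $\Pi\to G$. Fix such data, and let $N$ be the kernel of $G\to H$.

\emph{Descent to a number field.} Choose an open normal subgroup $\mathcal U$ of $\Gal(\Omega/\Q)$ with $\mathcal U\cap\Pi\subset\ker\rho$. Then $\rho$ extends to the open subgroup $\Pi\mathcal U$. It therefore extends to $\Gal(\Omega/L)$, where $L$ is the compositum of suitable finitely many members of $\cF$. Let $E/L$ be the corresponding $H$-extension. As $E\subset\Omega$, we may assume that $E/L$ is unramified, after adjoining one more quadratic field of odd discriminant to $L$. Choose a prime $p$ which splits completely in $E$. Let $C$, $\xi\colon C'\to C_L$ and the $x_n$ be given by Theorem~\ref{thm:curve}.

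\emph{Construction of a lift.} Choose a large set $S$ containing $p$, such that the composite $C'\to C_L\to C$ extends to a finite \'etale cover of $\cC$. Fix a line bundle $\cM$ of positive degree on $C$. We apply Lemma~\ref{lem:local} to the following open sets:
\begin{itemize}
\item at infinity, $C(\C)$;
\item at each prime $\ell\in S\setminus\{p\}$, a nonempty open set of good points over a finite extension of $\Q_\ell$;
\item at $p$, for each $n\in N$, a neighborhood $U_n\subset C(\Q_p)$ of $x_n$ on which $\xi_x\simeq\xi_{x_n}$.
\end{itemize}
At $p$ we concatenate the tuples obtained for the various $n$. Repeating the tuple at each $v\in S$ a suitable number of times, we obtain divisors which all lie in the same linear system $|\cM^{\otimes m}|$. We may take $m$ so large that $d=m\deg\cM$ satisfies
$$
d\geq\max(8g+3,\,j,\,6)\qquad\text{and}\qquad |A_{d-1}|>|G|.
$$
By Lemma~\ref{lem:local}(2), we may make these divisors reduced while keeping their points in the chosen open sets.

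Apply Theorem~\ref{thm:specialization} to the identity cover of $C$, with $c$ the absolute value of the discriminant of $L$. We obtain a field $F$ of degree $d$, with squarefree discriminant prime to $c$, and a point $P\in C(F)$. At each finite place of $F$ above $S$, the point $P$ is good. The prime $p$ splits completely in $F$, and for each $n\in N$ there is a place $u_n$ of $F$ above $p$ at which $P$ lies in $U_n$.

The Galois closure $\widetilde F$ belongs to $\cF$. It is ramified at a prime which is unramified in $L$, so it is not one of the fields composing $L$. Thus $L\subset\Sigma'$, in the notation of Lemma~\ref{lem:disjoint}. Since $A_d$ is transitive, that lemma shows that $F$ is linearly disjoint from $\Sigma'$. In particular $L\otimes F=LF$ is a field.

The torsor $\xi_P$ over $LF$ lifts $E$. It is therefore given by a homomorphism $\widetilde\rho\colon\Gal(\Qbar/LF)\to G$ which lifts $\rho$. Let $M$ be the fixed field of the kernel of $\widetilde\rho$. The extension $M/LF$ is unramified above the primes in $S$ because $P$ is good there, and it is unramified elsewhere by the Chevalley--Weil theorem. Since $LF\subset\Sigma$, it follows that $M\subset\Omega$. So $\widetilde\rho$ induces a lift $\Pi\to G$ of $\rho$. Let $B$ be its image. Viewing $\Gal(M/LF)$ as a subgroup of $G$, we have
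$$
B=\Gal(M/M\cap\Sigma)\qquad\text{and}\qquad G=NB.
$$

\emph{Surjectivity.} The field $M\cap\Sigma$ is Galois over $LF$, of degree at most $|G|$. The group $\Gal(\Sigma/\Sigma'F)=A_{d-1}$ is simple of order greater than $|G|$, so it acts trivially on $M\cap\Sigma$. Thus $M\cap\Sigma\subset\Sigma'F$. By linear disjointness $\Gal(\Sigma'F/LF)\simeq\Gal(\Sigma'/L)$, and hence
$$
M\cap\Sigma=L_1F
$$
for a finite Galois extension $L_1/L$.

The places of $LF$ above $p$ are the pairs $(w,u)$ of places of $L$ and $F$ above $p$, and all have completion $\Q_p$. For every $w$, the Frobenius of $M/LF$ at $(w,u_n)$ is conjugate to $n$ in $G$. Taking $n=1$, we see that each $(w,u_1)$ splits completely in $M$. As $L_1\subset M$, each $w$ splits completely in $L_1$. Hence $p$ splits completely in $L_1F=M\cap\Sigma$, and $B$ contains the Frobenius element of \emph{every} place of $M$ above $p$.

It follows that each $n\in N$ is conjugate in $G$ to an element of $B\cap N$. Since $G=NB$ and $B$ normalizes $B\cap N$, the group $N$ is the union of the $N$-conjugates of $B\cap N$. This forces $B\cap N=N$, and so $B=G$. Therefore $\Pi\simeq\widehat F_\omega$.

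\emph{The exact sequence.} Let $j=5$. Then $\Gal(\Sigma/\cK)$ is a closed subgroup of a product of alternating groups, with one factor for each non-quadratic member of $\cF$. By Lemma~\ref{lem:disjoint} it contains each factor, so it is the whole product. Each $A_d$ with $d\geq5$ occurs a countably infinite number of times. Indeed, we may apply Theorem~\ref{thm:specialization} to $C=\PP^1$, with each $D_v$ a sum of $d$ distinct rational points, and let $c$ vary. This gives \eqref{eq:sequence}.
\end{proof}

\begin{remark}
\label{rem:notfree}
The group $\Gal(\Omega/\cK)$ is not projective. The field $K=\Q(\sqrt{-23})$ has class number $3$. Let $\chi$ be a nontrivial unramified character of $\Gal(\Qbar/K)$ with values in $\Z/3\Z$. Suppose its restriction to $\Gal(\Omega/\cK)$ lifts to $\Z/9\Z$. As in the descent step above, $\chi$ then has an unramified lift over a finite extension $K'\subset\cK$ of $K$. The corestriction of this lift to $K$ is an unramified character which reduces to $[K':K]\chi$. Since $[K':K]$ is a power of $2$, this character has order $9$, a contradiction.
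\end{remark}

\subsection{Remarks on the folklore conjecture}
\label{s:remarks}

Fr\"ohlich \cite{Fr} showed that every finite group is the Galois group of an unramified extension of some number field, and Kim \cite{Kim} reduced the degree of the base field for solvable groups. Over quadratic fields, Yamamoto \cite{Ya} and Uchida \cite{Uc70} realized the alternating groups, which are the groups $W_d(G)$ for trivial $G$. Further groups have been realized by specializing covers of the line with inertia groups of order two \cite{KRS,KNS}.

The closest earlier result to Theorem~\ref{thm:groups}(2) that we know is due to K\"onig, Neftin and Sonn \cite[Proposition 4.6]{KNS}. It treats wreath products of $G$ with symmetric groups, but requires a regular realization of $G$ with restricted inertia. Theorem~\ref{thm:groups} has no hypothesis on $G$, at the cost of taking $d$ large.

We give no explicit bound for $d_0$, and our method does not remove the quotient $A_d$. Even replacing $W_d(G)$ by $G\wr A_d$ for all $G$ would require a new idea. It would show that every finite abelian group is a quotient of the class group of a quadratic field, which is the abelian case of the folklore conjecture.

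\end{document}
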